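\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\bC}{\mathbb C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\diag}{diag}

\title[High-frequency stability of type D detonations]{A short proof of high-frequency stability for type D ZND detonations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the 1960s Erpenbeck predicted that ZND detonations of decreasing type (type D) are stable under perturbations of high frequency. Lafitte, Williams, and Zumbrun proved this with a cutoff independent of the frequency direction. Their proof continues the linearized system into the complex plane and represents its decaying solution by Airy and Bessel functions in several parameter regimes.

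We give a short proof on the real axis. One explicit Hermitian form carries the decaying solution across the turning point, whether that point lies inside the reaction zone, at the shock, or at infinity. No special functions and no analyticity are needed. The earlier proof uses, without listing it as a hypothesis, that $c^2-u^2$ tends to its limit at the same rate as the reactant. We use this too, and we show by an example that the theorem is false without it.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\part{Introduction}

The Zeldovich--von Neumann--D\"oring (ZND) model describes a reacting gas by its specific volume $v$, velocity $\mathbf u$, entropy $S$, and mass fraction of reactant $\lambda$. With $D_t=\partial_t+\mathbf u\cdot\nabla$ the equations are
\begin{equation}
D_tv=v\nabla\cdot\mathbf u,\qquad D_t\mathbf u=-v\nabla p,\qquad D_tS=\Sigma:=-r\Delta F/T,\qquad D_t\lambda=r.
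\end{equation}
The pressure $p$, temperature $T$, free energy increment $\Delta F$, and reaction rate $r$ are functions of $(v,S,\lambda)$. A \emph{strong detonation} is a steady planar solution made of a constant supersonic state in $x<0$, the von Neumann shock at $x=0$, and a subsonic reaction zone $x>0$. We write $P(x)=(v,u,0,S,\lambda)$ for the profile in $x\ge0$, the third entry being the transverse velocity, and set
\[
c^2=-v^2p_v,\qquad g=c^2-u^2 .
\]
The profile is of \emph{type D} if $g'<0$ on $[0,\infty)$.

Erpenbeck \cite{E1} reduced the spectral stability of $P$ to the study of the $5\times5$ system
\begin{equation}\label{sys}
\theta'=\big(\Phi_0(x,\omega)+\Phi_1(x)\big)\theta,\qquad
\Phi_0=\big(A_x^{-1}(\tau I+i\eps A_y)\big)^t,\quad \Phi_1=(A_x^{-1}B)^t,
\end{equation}
whose coefficients are listed in section \ref{coef}. The frequency $\omega=(\tau,\eps)$ consists of a Laplace variable and a transverse wavenumber, and ranges over
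\[
\cF=\{\Re\tau\ge0,\ \eps\ge0\}\setminus\{0\}.
\]
Let $s=\sqrt{\tau^2+\eps^2g}$ be the root with positive real part for $\Re\tau>0$, extended to $\cF$ by continuity. Then $\Re s\ge\Re\tau$. With $\beta=c/g$ and $\mu_0=-u\tau/g$, the eigenvalues of $\Phi_0$ are
\begin{equation}\label{eig}
\mu_1=\mu_0-\beta s,\qquad \mu_2=\mu_0+\beta s,\qquad \mu_3=\tau/u\ \ (\text{three times}).
\end{equation}
They satisfy $\Re\mu_1\le0\le\Re\mu_2,\Re\mu_3$, with strict inequalities when $\Re\tau>0$. An eigenvector for $\mu_1$ is $T_1=P_0+sQ_0$, where
\[
P_0=(0,\tau,-i\eps u,0,0)^t,\qquad Q_0=-\frac vc\,(p_v,0,0,p_S,p_\lambda)^t .
\]
A zero of $s$ in $[0,\infty]$ is called a \emph{turning point}.

For $\Re\tau>0$ the solutions of \eqref{sys} that decay at infinity are the multiples of one solution $\theta(x,\omega)$. Its continuous extension to $\cF$, constructed in section \ref{decay}, is \emph{the decaying solution}. The stability functions of the detonation and of the von Neumann shock are
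\begin{equation}\label{V}
V(\omega)=\theta(0,\omega)\cdot(j_0-\tau j_t-i\eps j_y),\qquad
L(\omega)=-T_1(0,\omega)\cdot(\tau j_t+i\eps j_y).
\end{equation}
Here $j_0,j_t,j_y$ are fixed vectors determined by the states at the shock; their values will not matter. In the notation of \cite{LWZ}, $\zeta=\tau/\eps$, $h=1/\eps$, and $L(\zeta,1)=u(0)L_1(\zeta)$. Zeros of $V$ in $\Re\tau>0$ correspond to growing perturbations.

Erpenbeck \cite{E2} argued that a type D detonation is stable for each fixed $\zeta$ once $\eps$ is large, and his analysis was made rigorous in \cite{LWZ1}. Lafitte, Williams, and Zumbrun \cite{LWZ} then obtained a cutoff independent of $\zeta$. Their main difficulty was the frequency $\zeta_\infty=i\sqrt{g(\infty)}$, whose turning point is at infinity. The purpose of this paper is to give a short proof of their theorem.

\section{Assumptions}

\begin{ass}\label{A1}
The functions $p$, $T>0$, $\Delta F$, and $r$ are $C^\infty$.
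\end{ass}

\begin{ass}\label{A2}
The profile has a limit $P(\infty)$, with $\lambda>0$ on $[0,\infty)$ and $\lambda(\infty)=0$, and $0<u<c$ on $[0,\infty]$. It is of type D, nondegenerately at infinity: for some $\gamma>0$,
\begin{equation}\label{ND}
-g'\ge\gamma\lambda\quad\text{on }[0,\infty).
\end{equation}
\end{ass}

\begin{ass}\label{A3}
The rate satisfies $r|_{\lambda=0}=0$ and $r_\lambda<0$.
\end{ass}

\begin{ass}\label{A4}
The von Neumann shock is uniformly stable: $L\ne0$ on $\cF$.
\end{ass}

\begin{rem}\label{compare}
These are the hypotheses used in \cite{LWZ}, with analyticity weakened to smoothness. Two points that are implicit there have been made explicit.

1) Among type D profiles, \eqref{ND} says only that $dg/d\lambda$ does not vanish at $\lambda=0$. It is the inequality $a>0$ in the expansion $\sqrt{g(x)}-\sqrt{g(\infty)}=ae^{-\mu x}+\cdots$ of \cite[(6.6)]{LWZ}. The Bessel variable of that paper is proportional to $\sqrt a$. The inequality does not follow from $g'<0$, and Proposition \ref{counter} shows that it cannot be omitted. It is automatic for type D detonations in an exothermic one-step polytropic gas. There $g$ is a strictly concave function of $v$ along the profile, and $dv/d\lambda<0$ up to $\lambda=0$.

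2) We read the stability of the shock in the sense of Majda \cite{M}, so that the direction $\eps=0$, or $\zeta=\infty$, is included. The last step of \cite{LWZ}, from the direction of $\theta(0)$ to $V\neq0$, needs this as well when $\zeta$ is unbounded. Part (a) of the theorem below does not use Assumption \ref{A4}.
\end{rem}

\section{Main result}

We write $[\theta]$ for the point of complex projective space defined by a vector $\theta\ne0$.

\begin{thm}\label{main}
Suppose Assumptions \ref{A1}--\ref{A3} hold.

\textup{(a)} The distance from $[\theta(0,\omega)]$ to $[T_1(0,\omega)]$ tends to $0$ as $|\omega|\to\infty$ in $\cF$.

\textup{(b)} If Assumption \ref{A4} also holds, there is an $h_0>0$ such that $V(\omega)\ne0$ for all $\omega\in\cF$ with $|\omega|\ge1/h_0$. In particular, $V(\zeta/h,1/h)\ne0$ for all $\Re\zeta\ge0$ and $0<h\le h_0$.
\end{thm}

The last sentence is \cite[Theorem 2.1]{LWZ}. Part (a) is the statement, in the language of that paper, that $\theta$ is of type $\theta_1$ at $x=0$.

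The next result plays no part in the proof of the theorem. It explains why \eqref{ND} has to appear in the statement, and is proved in section \ref{degenerate}.

\begin{prop}\label{counter}
There is a type D detonation with real-analytic data that satisfies Assumptions \ref{A1}--\ref{A4} except for \eqref{ND}, and for which $V(\cdot,\eps)$ has a zero in $\Re\tau>0$ for every sufficiently large $\eps$.
\end{prop}

To prove the theorem we follow the direction of $\theta$ from $x=\infty$ back to $x=0$. To the right of the turning point, one integration by parts shows that $\theta$ stays close to $T_1$. To the left, the direction $T_1$ attracts everything outside a hyperplane. So in crossing the turning point we need no asymptotic formula. We only have to keep $\theta$ away from that hyperplane or, if the turning point is at $0$, inside a narrow cone.

\subsection{Model problem: an invariant disk}

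Consider $h^2a''=(\zeta^2+g(x))a$, with $g$ decreasing to its limit at an exponential rate. Put $b=-ha'$, $\rho=g-g(\infty)$, and $\sigma^2=\zeta^2+g(\infty)$ with $\Re\sigma\ge0$. Every solution satisfies
\begin{equation}\label{model}
-\frac d{dx}\Big(\rho|a|^2-|b-\sigma a|^2\Big)=-g'|a|^2+\frac{2\Re\sigma}h\Big(\rho|a|^2+|b-\sigma a|^2\Big)\ge0 .
\end{equation}
For the solution asymptotic to $e^{-\sigma x/h}$, the quantity being differentiated vanishes at infinity. Hence
\[
|b/a-\sigma|^2\le g(x)-g(\infty)
\]
for all $x$, $\zeta$, and $h$. This bound replaces the Bessel function analysis. In the full system, the spare term $-g'|a|^2$ will absorb the lower-order terms and the coupling to the other three modes.

\section{Discussion and open problems}

The reduction of (b) to (a) is due to Erpenbeck, and we take the basis $P_0,Q_0$ from \cite{LWZ}. Accounts of the proof in \cite{LWZ} are given in \cite{W,Z}; we know of no other proof. A related Bessel analysis for scalar equations appears in \cite{CDST}. The exact block diagonalization used in \cite{LWZ} can fail for $C^\infty$ coefficients \cite{LWZ2}. We avoid it by decoupling only the limiting system at $x=\infty$.

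The tools used here have familiar sources. The disk given by \eqref{model} is a case, with constant center, of the invariant disks of Finster and Smoller \cite[Lemma 3.1]{FS}. Exploiting the sign of $g'$ is a positive commutator argument. Christiansen and Datchev \cite{CD} use such an argument for repulsive potentials on the half line, uniformly down to zero energy. The division into elliptic, hyperbolic, and glancing regimes, with a Hermitian form at glancing, follows Kreiss \cite{K}. Proposition \ref{hyp} is a Levinson argument with a Harris--Lutz substitution \cite{HL}, and Proposition \ref{ell} is a standard rescaling at a maximum. What we add is the form \eqref{H}, which works for the coupled system at all turning points at once, and the example of Proposition \ref{counter}. The example was suggested by the complex saddle point criterion for global modes \cite{CHR}.

Our argument uses compactness and gives no value for $h_0$. In the example $g-g(\infty)=\lambda^3$. We do not decide the intermediate case $g-g(\infty)\asymp\lambda^2$, which the proof in \cite{LWZ} does not cover either.

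\part{Turning point and non-turning point frequencies}\label{parttwo}

\section{The profile and the decaying solution}\label{decay}

The steady equations are $A_xP'=(0,0,0,\Sigma,r)^t$, and $\det A_x=-u^3g\neq0$ on $[0,\infty]$. By Assumption \ref{A3}, $r$ is $\lambda$ times a smooth negative function. So $P'$ is $\lambda$ times a smooth function of $P$, and $-\lambda'\ge\lambda/C$. Hence $\lambda$ decays exponentially, and for every smooth function $f$,
\begin{equation}\label{prof}
|f(P)-f(P(\infty))|+|f(P)'|\le C_f\lambda .
\end{equation}
All coefficients of \eqref{sys} are smooth functions of $P$.

At $x=\infty$ we have $P'=0$ and $r=r_v=r_S=0$, so only the last column of $B$ survives. Therefore
\begin{equation}\label{Phi1}
\Phi_1(\infty)=e_5\ell^t,\qquad \ell_5=d:=-(r_\lambda/u)(\infty)>0 .
\end{equation}
Since $\Phi_0e_5=\mu_3e_5$, the limiting matrix $M=(\Phi_0+\Phi_1)(\infty)$ has the eigenvalues $\mu_1,\mu_2,\mu_3,\mu_3,\mu_3+d$, evaluated at $\infty$. An eigenvector for $\mu_1$ is
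\[
T_\infty=\Big(T_1+\frac{\ell\cdot T_1}{\mu_1-\mu_3-d}\,e_5\Big)(\infty).
\]
No eigenvalue has smaller real part than $\mu_1(\infty)$. As in the gap lemma \cite{GZ}, the kernel of
\[
W(x)=T_\infty-\int_x^\infty e^{(M-\mu_1(\infty))(x-x')}\big(\Phi_0+\Phi_1-M\big)(x')\,W(x')\,dx'
\]
therefore grows at most polynomially. For large $x$ the equation is solved by contraction, locally uniformly in $\omega\in\cF$. The function $\theta=e^{\mu_1(\infty)x}W$ solves \eqref{sys}, is continuous in $\omega$, and decays when $\Re\tau>0$. It is the decaying solution, and
\begin{equation}\label{asym}
e^{-\mu_1(\infty)x}\theta(x)\to T_\infty\quad\text{as }x\to\infty .
\end{equation}

\section{Conjugation to block form}

It is enough to prove Theorem \ref{main} along a subsequence of an arbitrary sequence $\omega_n\to\infty$. We may therefore assume
\[
\omega_n=h_n^{-1}(\zeta_n,k_n),\qquad h_n\to0,\qquad (\zeta_n,k_n)\to(\zeta_*,k_*)\in\cF,
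\]
where either $k_n\equiv1$ or $k_*=0$. From now on $\Phi_0,s,\mu_j,P_0,T_1$ are evaluated at $(\zeta_n,k_n)$. By homogeneity, \eqref{sys} becomes $h\theta'=(\Phi_0+h\Phi_1)\theta$, and the goal is
\begin{equation}\label{goal}
[\theta_n(0)]\to[T_{1*}(0)].
\end{equation}
A star denotes the limit as $n\to\infty$. We usually omit the index $n$ and always take $n$ large. Constants $C$ are independent of $n$ and $x$.

\begin{prop}\label{block}
Suppose $\Re\zeta_*=0$. There are coordinates $U=(a,b,y)\in\bC\times\bC\times\bC^3$, related to $\theta$ by a scalar factor and a matrix with an invertible limit, in which the system is
\begin{equation}\label{nf}
hU'=\big(\diag(J,N)+hE\big)U,\qquad |E|+|E'|\le C\lambda .
\end{equation}
Here
\[
J=-\beta\begin{pmatrix}0&1\\s^2&0\end{pmatrix},\qquad N=\nu I_3+h\diag(0,0,d),\qquad \nu=\frac{c^2\zeta}{ug},
\]
and $\nu_*\neq\pm\beta s_*$ on $[0,\infty]$. In the limit, the vector $aP_0+bQ_0$ has coordinates $(a,b,0)$, and the eigenspace of $\mu_3$ is $\{a=b=0\}$. After multiplication by a constant, the decaying solution satisfies
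\begin{equation}\label{asymU}
e^{(\beta s)(\infty)x/h}\,U(x)\to(1,s(\infty),0)\quad\text{as }x\to\infty .
\end{equation}
\end{prop}

\section{Three regimes}

The following propositions, like Proposition \ref{block}, are proved in Part \ref{proofs}. Where $\Re s_*(x)>0$, let $\cE(x)$ be the sum of the generalized eigenspaces of $\Phi_{0*}(x)$ for $\mu_{2*}$ and $\mu_{3*}$. In the coordinates of Proposition \ref{block} it is the hyperplane $b=-s_*a$.

\begin{prop}[Elliptic regime]\label{ell}
Let $0<x_1\le\infty$ and suppose $\Re s_*>0$ on $[0,x_1]$. If $x_1<\infty$, suppose also that no limit point of $[\theta_n(x_1)]$ lies in $\cE(x_1)$. Then \eqref{goal} holds.
\end{prop}

\begin{prop}[Hyperbolic regime]\label{hyp}
Suppose $\Re\zeta_*=0$, $0\le x_1<\infty$, and $s_*\ne0$ on $[x_1,\infty]$. Then $[U_n(x_1)]\to[(1,s_*(x_1),0)]$.
\end{prop}

Now let $k=1$ and $\Re\zeta_*=0$. Given a constant $g_1>0$, define $\sigma=\sqrt{\zeta^2+g_1}$ with the same branch as $s$, and put
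\begin{equation}\label{H}
\begin{gathered}
\rho=g-g_1,\qquad \chi=\max(\Re s^2,0),\\
H=\rho|a|^2-|b-\sigma a|^2-|y|^2+\chi\,\Re(b\bar a).
\end{gathered}
\end{equation}
The last term of $H$ serves to exclude the hyperplane $\cE$, which would otherwise touch the cone $H\ge0$.

\begin{prop}[Glancing regime]\label{gl}
There are constants $\delta_0,K>0$, independent of $n$ and $g_1$, with the following property. On any interval where $0\le\rho\le\delta_0$, $\chi\le\delta_0$, and $|\sigma|\le\delta_0$, the function $H\exp(K\int_0^x\lambda)$ is nonincreasing along every solution of \eqref{nf}.
\end{prop}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{1. No turning point.} If $\Re\zeta_*>0$, then \eqref{goal} follows from Proposition \ref{ell} with $x_1=\infty$. If $\Re\zeta_*=0$ and $s_*$ has no zero in $[0,\infty]$, it follows from Proposition \ref{hyp} with $x_1=0$.

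\textbf{2. An interval around the turning point.} In the remaining case $k=1$ and $s_*^2=g-g(x_*)$ for a unique $x_*\in[0,\infty]$. Let $\eta>0$ be small, and choose $x_L,x_R,g_1$ as follows.
\begin{itemize}
\item If $x_*<\infty$, take $x_*<x_R<\infty$ and $g_1$ with $g(x_*)-\eta<g_1<g(x_R)$. If $x_*=\infty$, take $x_R=\infty$ and $g_1=g(\infty)$.
\item If $x_*>0$, take $0<x_L<x_*$ with $g(x_L)<g(x_*)+\eta$. If $x_*=0$, take $x_L=0$.
\end{itemize}
Between $x_L$ and $x_R$ we have $0\le\rho\le2\eta$, $\chi\le\eta+o(1)$, and $|\sigma|\le\sqrt\eta+o(1)$. So Proposition \ref{gl} applies there. Note that $\Re\sigma_*=0$.

\textbf{3. Entering the cone.} If $x_R=\infty$, then $\sigma=s(\infty)$ and $\rho(\infty)=0$. Since $\Re s(\infty)\ge0$, \eqref{asymU} gives $\liminf_{x\to\infty}H\ge0$.

If $x_R<\infty$, then $s_*(x_R)$ and $\sigma_*$ lie on the same imaginary half-axis, with $0<|s_*|<|\sigma_*|$. At $x_R$, therefore,
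\[
H_*(1,s_*,0)=|\sigma_*|^2-|s_*|^2-(|\sigma_*|-|s_*|)^2>0,
\]
and Proposition \ref{hyp} gives $H(x_R)>0$.

In both cases Proposition \ref{gl} yields $H(x_L)\ge0$. Since $H$ is negative definite on $\{a=0\}$, every limit point of $[U_n(x_L)]$ has the form $[(1,b,y)]$ with
\begin{equation}\label{disk}
|b-\sigma_*|^2+|y|^2\le\rho+s_*^2\,\Re b\qquad\text{at }x_L .
\end{equation}

\textbf{4. Leaving the cone.} If $x_*=0$, then $s_*(0)=0$, and \eqref{disk} gives $|b|+|y|\le C\sqrt\eta$. As $\eta$ is arbitrary, \eqref{goal} follows.

If $x_*>0$, then $s_*>0$ on $[0,x_L]$, and $\rho=s_*^2+|\sigma_*|^2$. For $b=-s_*$, inequality \eqref{disk} would read $\rho+|y|^2\le\rho-s_*^3$, which is false. So no limit point lies in $\cE(x_L)$, and Proposition \ref{ell} gives \eqref{goal}. This proves (a).

\textbf{5. The stability function.} By \eqref{goal}, $\theta_n(0)=\kappa_n(T_{1*}(0)+o(1))$ with $\kappa_n\neq0$. Then \eqref{V} gives
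\[
h_nV(\omega_n)=\kappa_n\big(L(\zeta_*,k_*)+o(1)\big),
\]
which is nonzero for large $n$. So the zeros of $V$ in $\cF$ form a bounded set, which proves (b).
\end{proof}

\part{Proofs for Part \ref{parttwo}}\label{proofs}

\section{Conjugation to block form}

\begin{proof}[Proof of Proposition \ref{block}]
\textbf{1. The principal part.} Let $Y=(P_0,Q_0,T_3,e_4,e_5)$, with $T_3$ as in section \ref{coef}. By \eqref{frame}, $Y^{-1}\Phi_0Y=\mu_0I+\diag(J,\nu I_3)$. Moreover,
\[
\det Y=-\frac cv(\zeta^2-k^2u^2),\qquad
\det(\nu-J)=\nu^2-\beta^2s^2=\frac{c^2}{gu^2}(\zeta^2-k^2u^2).
\]
Both are bounded away from $0$ because $\zeta_*$ is imaginary. The substitution $\theta=\exp(h^{-1}\int_0^x\mu_0)\,Y\tilde U$ gives
\[
h\tilde U'=\big(\diag(J,\nu I_3)+hD\big)\tilde U,\qquad D=Y^{-1}(\Phi_1Y-Y').
\]
By \eqref{Phi1} and $Ye_5=e_5$, only the last row of $D(\infty)$ is nonzero. Write it as $(\ell^1,\ell^2,d)$, with row vectors $\ell^1,\ell^2\in\bC^2$.

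\textbf{2. The last row.} Put $U=G\tilde U$, where $G=I+e_5(q^1,q^2,0)$ is the constant matrix with
\[
q^1=h\ell^1\big(\nu(\infty)+hd-J(\infty)\big)^{-1}=O(h),\qquad q^2=\ell^2/d .
\]
Conjugation by $G$ adds $(q^1(J-\nu),0,0)$ to the last row of $\diag(J,\nu I_3)$. It changes the last row of $D(\infty)$ to $(\ell^1-dq^1,0,d)$. By the choice of $q^1$, the off-diagonal entries of the last row cancel at $x=\infty$. So \eqref{nf} holds with
\[
E=G\big(D-D(\infty)\big)G^{-1}+e_5\Big(h^{-1}q^1\big[(J-\nu)-(J-\nu)(\infty)\big],0,0\Big),
\]
and the bound on $E$ follows from \eqref{prof}. The matrix $G$ does not change $a$ or $b$, and $G_*$ fixes the vectors $(a,b,0)$.

Finally, $GY(\infty)^{-1}T_\infty$ is an eigenvector of $\diag(J,N)(\infty)$ for the eigenvalue $-\beta s$, which is not an eigenvalue of $N$. So it is a multiple of $(1,s(\infty),0)$, and \eqref{asym} gives \eqref{asymU}.
\end{proof}

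\section{The three regimes}

\begin{proof}[Proof of Proposition \ref{ell}]
Set $\phi=\exp(-\frac1{2h}\int_0^x\Re\mu_1)\,\theta$, so that
\[
h\phi'=(\Psi+h\Phi_1)\phi,\qquad \Psi=\Phi_0-\tfrac12\Re\mu_1 .
\]
On $[0,x_1]$ we have $\Re\mu_{1*}<0$. Hence $\Psi_*$ is hyperbolic there, with stable space $\bC T_{1*}$ and unstable space $\cE$.

The function $|\phi_n|$ attains its maximum over $[0,x_1]$ at a finite point $\xi_n$. (If $x_1=\infty$, it tends to $0$ at infinity by \eqref{asym}.) Let $\psi_n(t)=\phi_n(\xi_n+h_nt)/|\phi_n(\xi_n)|$. Any subsequence has a further subsequence along which $\psi_n(0)\to\psi_0\ne0$ and
\[
\xi_n\to\bar x,\qquad \xi_n/h_n\to t_0,\qquad (x_1-\xi_n)/h_n\to t_1,
\]
with limits in $[0,\infty]$. Then $\psi_n$ converges to $\psi(t)=e^{t\Psi_*(\bar x)}\psi_0$, and $|\psi|\le1$ on $(-t_0,t_1)$.

If $t_0=\infty$, then $\psi_0\in\cE(\bar x)$. If $t_1=\infty$, then $\psi_0\in\bC T_{1*}(\bar x)$. Since $t_0+t_1=\infty$, exactly one of the two is infinite. If $t_1$ were finite, then $\bar x=x_1<\infty$ and $[\theta_n(x_1)]\to[\psi(t_1)]$, which lies in $\cE(x_1)$. This is excluded. So $t_0$ is finite, $\bar x=0$, and $[\theta_n(0)]\to[\psi(-t_0)]=[T_{1*}(0)]$.
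\end{proof}

\begin{proof}[Proof of Proposition \ref{hyp}]
On $[x_1,\infty]$ the function $s$ is bounded away from $0$, so $|s'|+|s''|\le C\lambda$. Define $X\in\bC$ and $Z\in\bC^4$ by
\[
(X,Z)=\exp\Big(h^{-1}\int_{x_1}^x\beta s\Big)\,\big(b+sa,\ (b-sa,y)\big).
\]
By \eqref{asymU} we may normalize so that $(X,Z)\to(1,0)$ at infinity. System \eqref{nf} becomes
\[
X'=F_{11}X+F_{12}Z,\qquad Z'=h^{-1}\Lambda Z+F_{21}X+F_{22}Z,
\]
where $\Lambda=\diag(2\beta s,N+\beta s)$ and $|F|+|F'|+|\Lambda'|\le C\lambda$. The entries of the diagonal matrix $\Lambda$ have nonnegative real part and are bounded away from $0$. In particular $|\exp(-h^{-1}\int_x^{x'}\Lambda)|\le1$ for $x'\ge x$.

Duhamel's formula from infinity and Gronwall's inequality give $|X|+|Z|\le C$. The function $\tilde Z=Z+h\Lambda^{-1}F_{21}X$ vanishes at infinity and satisfies
\[
\tilde Z'=h^{-1}\Lambda\tilde Z+O(\lambda)(|\tilde Z|+h).
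\]
The same argument gives $|\tilde Z|\le Ch$, and so $|Z|\le Ch$. Finally $|X'|\le C\lambda(|X|+h)$, whence $1=|X(\infty)|\le C(|X(x_1)|+h)$. Thus $Z(x_1)/X(x_1)\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gl}]
\textbf{1. The identity.} Let a dot denote $-d/dx$. Put $w=b-\sigma a$ and $(f_1,f_2,f_3)=-EU$. Since $s^2=\sigma^2+\rho$, system \eqref{nf} gives
\[
h\dot a=\beta(\sigma a+w)+hf_1,\qquad
h\dot w=\beta(\rho a-\sigma w)+h(f_2-\sigma f_1),\qquad
h\dot y=-Ny+hf_3 .
\]
The terms $\rho\,\Re(w\bar a)$ cancel in $\dot H$, and $\chi\,\Re s^2=\chi^2$. So, almost everywhere,
\[
\dot H=\dot g|a|^2+\frac1h\Big\{2\beta\,\Re\sigma\,(\rho|a|^2+|w|^2)+2\Re(Ny\cdot\bar y)+\beta\chi(|b|^2+\chi|a|^2)\Big\}+\mathcal R,
\]
where
\[
\mathcal R=\dot\chi\,\Re(b\bar a)+\chi\,\Re(f_2\bar a+b\bar f_1)+2\Re\big(\rho f_1\bar a-(f_2-\sigma f_1)\bar w-f_3\cdot\bar y\big).
\]
Each term in braces is nonnegative.

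\textbf{2. The remainder.} Let $m^2=|w|^2+|y|^2$ and suppose $\delta_0\le1$. Then $|b|\le\delta_0|a|+m$, $|f|\le C\lambda(|a|+m)$, and $|\dot\chi|\le\dot g\le C\lambda$. Hence
\[
|\mathcal R|\le C\lambda\big(\delta_0|a|^2+|a|m+m^2\big).
\]
By \eqref{ND} and Young's inequality, there is a $C_1$ independent of $\delta_0$ with
\[
\dot H\ge\lambda\big((\tfrac\gamma2-C_1\delta_0)|a|^2-C_1m^2\big).
\]
On the other hand, \eqref{H} gives $H\le3\delta_0|a|^2-\frac12m^2$. With $K=2C_1$ we obtain
\[
\dot H-K\lambda H\ge\lambda\big(\tfrac\gamma2-7C_1\delta_0\big)|a|^2,
\]
which is nonnegative for $\delta_0\le\gamma/(14C_1)$.
\end{proof}

\part{Appendices}

\section{Coefficients of the linearized system}\label{coef}

The matrices in \eqref{sys} are as follows \cite{E1,LWZ}. Primes denote $x$-derivatives along the profile.
\begin{gather*}
A_x=\begin{pmatrix}u&-v&0&0&0\\vp_v&u&0&vp_S&vp_\lambda\\0&0&u&0&0\\0&0&0&u&0\\0&0&0&0&u\end{pmatrix},\qquad
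A_y=\begin{pmatrix}0&0&-v&0&0\\0&0&0&0&0\\vp_v&0&0&vp_S&vp_\lambda\\0&0&0&0&0\\0&0&0&0&0\end{pmatrix},\\
B=\begin{pmatrix}-u'&v'&0&0&0\\p'+vp_v'&u'&0&vp_S'&vp_\lambda'\\0&0&0&0&0\\-\Sigma_v&S'&0&-\Sigma_S&-\Sigma_\lambda\\-r_v&\lambda'&0&-r_S&-r_\lambda\end{pmatrix}.
\end{gather*}
If $\theta=A_x^t\psi$, then $\Phi_1\theta=B^t\psi$ and $\Phi_0\theta=\tau\psi-i\eps(c\psi_3Q_0+v\psi_1e_3)$. Let $T_3=(-i\eps c^2/v,\,i\eps u,\,\tau,0,0)^t$. For $\theta=P_0,Q_0,T_3$ we have, respectively,
\begin{equation}\label{psi}
\begin{gathered}
\psi=-\beta\tau Q_0+\mu_0e_2-i\eps e_3,\qquad \psi=-\frac ugQ_0-\beta e_2,\\
\psi=\Big(0,\ i\eps,\ \frac\tau u,\ -\frac{i\eps vp_S}u,\ -\frac{i\eps vp_\lambda}u\Big)^t .
\end{gathered}
\end{equation}
It follows that
\begin{equation}\label{frame}
\begin{gathered}
\Phi_0P_0=\mu_0P_0-\beta s^2Q_0,\qquad \Phi_0Q_0=\mu_0Q_0-\beta P_0,\\
\Phi_0\theta=\mu_3\theta\quad\text{for }\theta=T_3,e_4,e_5 .
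\end{gathered}
\end{equation}
This proves \eqref{eig} when $\tau^2\ne\eps^2u^2$, and by continuity in general.

\section{An unstable degenerate profile}\label{degenerate}

When $g$ is very flat at infinity, a glancing sound wave lingers in the tail of the reaction zone, where the reaction can amplify it. To find the resulting zeros of $V$ we use one classical fact \cite[12.2.15, 12.9.1, 12.9.2]{DLMF}. Fix a ray in $|\arg X|<\pi/4$. The solutions of Weber's equation $a_{XX}=(X^2/4+\mathsf a)a$ that stay bounded as $-X\to\infty$ along the ray are the multiples of $\mathsf U(\mathsf a,-X)$, an entire function of both variables. As $X\to\infty$ along the ray,
\begin{equation}\label{weber}
\mathsf U(\mathsf a,-X)=\frac{\sqrt{2\pi}}{\Gamma(\frac12+\mathsf a)}\,e^{X^2/4}X^{\mathsf a-1/2}\,(1+o(1)),
\end{equation}
uniformly on the circle $|\mathsf a+\frac12|=\frac12$. The logarithmic derivative in $X$ is asymptotic to $X/2$.

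\begin{proof}[Proof of Proposition \ref{counter}]
\textbf{1. The example.} Start from a strong detonation in an exothermic one-step polytropic gas, scaled so that $g(0)>\lambda(0)^3$. The conservation laws determine the curve $\lambda\mapsto P$ independently of the rate. The curve is analytic on $[0,\lambda(0)]$, and on it $v=\bar v(\lambda)$ with $\bar v_\lambda<0$.

Add $\frac12\varphi(\lambda)(v-\bar v(\lambda))^2$ to the internal energy. On the curve, the energy and its first derivatives $-p,T,\Delta F$ are unchanged, so the curve still solves the steady equations. But $c^2$ increases by $v^2\varphi$. Choose $\varphi$ so that
\[
g=g(\infty)+\lambda^3,\qquad \varphi(\lambda(0))=0 .
\]
The unburned gas is still polytropic, so Assumption \ref{A4} holds \cite{M}. Take $r=-\lambda e^{-\alpha v}$, with $\alpha$ a real constant. The profile is of type D, and all the assumptions hold except \eqref{ND}.

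\textbf{2. The amplifying term.} Let $k=1$ and $\zeta\to\zeta_\infty=i\sqrt{g(\infty)}$. Proposition \ref{block} does not use \eqref{ND}. Its proof shows that $E$ is analytic in $\lambda$ and $\zeta$, and that $E_{21}=D_{21}+O(h\lambda)$. Here $D_{21}$ is the $Q_0$-coordinate of $\Phi_1P_0-P_0'$. It is purely imaginary at $\zeta_\infty$, because $P_0$ and $T_3$ are imaginary there while $Q_0$ and $\Phi_1$ are real.

The ratio $D_{21}/r$ depends on $\alpha$ only through $r_v=-\alpha r$ in the first column of $B$. By \eqref{psi}, this contributes
\[
\alpha r\,\frac{v\zeta}g\Big(p_\lambda-p_S\frac{\Delta F}T\Big)e_1=\alpha r\,\frac{\zeta\bar v_\lambda}v\,e_1
\]
to $\Phi_1P_0$; the equality comes from the steady equations. The $Q_0$-coordinate of $e_1$ is $v/c$. So we can fix $\alpha$ so large that, for some $e_0>0$,
\[
E_{21}=ie_0\beta(\infty)\lambda+O\big(|\lambda|(|\lambda|+h+|\zeta-\zeta_\infty|)\big).
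\]

\textbf{3. A complex path.} Define an analytic coordinate $\xi=\lambda+O(\lambda^2)$ by $(\log\xi)'=-d\,\nu/\nu(\infty)$, and put $\partial=\xi\,\partial_\xi$ and $R=|\xi|$. Let
\[
3\delta^2=e_0h,\qquad \xi_1=\delta e^{i\pi/4},\qquad \zeta^2+g(\infty)=\xi_1^3(2+\delta^{1/2}\Omega).
\]
The parameter $\Omega$ will range over a fixed closed disk $\mathbb D$. Then $\Im\zeta^2>0$, so $\Re\zeta>0$. Define
\[
\varrho=\pm(\xi-\xi_1)(\xi+2\xi_1)^{1/2}(\lambda/\xi)^{3/2},
\]
with the sign of $R-\delta$. Since $(\xi-\xi_1)^2(\xi+2\xi_1)=\xi^3-ie_0h\xi+2\xi_1^3$, system \eqref{nf} becomes
\begin{equation}\label{cx}
\begin{aligned}
h\partial a&=\tilde\beta b+O(hR)|U|,\\
h\partial b&=\tilde\beta\big(\varrho^2+\delta^{1/2}\xi_1^3\Omega\big)a+O(hR)\big((R+\delta)|a|+|b|+|y|\big),\\
h\partial y&=-\tilde Ny+O(hR)|U|.
\end{aligned}
\end{equation}
Here $\tilde\beta(\xi)$ is analytic and positive for real $\xi$, and $\tilde N=\nu_0\zeta I_3+h\diag(0,0,1)$ with a constant $\nu_0>0$. The point $\xi=0$ is a regular singular point. The decaying solution is the Frobenius solution for the only exponent with positive real part. So it is analytic in $\Omega$, and $[U]\to[(1,s(\infty),0)]$ as $\xi\to0$ along any ray.

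We follow it along a path $\xi=Re^{i\phi(R)}$ from $\xi=0$ to the point $x=0$. Take $\phi=\pi/4$ for $R\le e^{-10}R_1$, $\phi=0$ for $R\ge R_1$, and $-\frac1{10}\le R\phi_R\le0$, with $R_1$ small and fixed. On the path, $R\,d/dR=\varpi\partial$ with $\varpi=1+iR\phi_R$. For small $h$ the argument of $\varpi\tilde\beta\varrho$ lies within $O(R_1)$ of $[-\frac1{10},\frac{3\pi}8]$. Thus
\begin{equation}\label{signs}
\Re(\varpi\tilde N)\ge0,\qquad \Re(\varpi\tilde\beta\varrho)\ge|\varrho|/C,\qquad |\varrho|\asymp|R-\delta|(R+\delta)^{1/2}.
\end{equation}

\textbf{4. Away from $\xi_1$.} Fix a small $\eta>0$, and consider the cone
\[
\mathcal C=\{|b-\varrho a|\le\eta|\varrho a|,\ |y|\le\delta|a|\}.
\]
We claim that if $K_1$ is large and $h$ is small, solutions cannot leave $\mathcal C$ as $R$ increases within either part of $\{|R-\delta|\ge K_1\delta^{5/4}\}$.

Put $w=b/(\varrho a)-1$. We have $|\partial\varrho/\varrho|\le CR/|R-\delta|$ and $h\asymp\delta^2$. So in $\mathcal C$, \eqref{cx} gives
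\begin{align*}
h\partial w&=-\tilde\beta\varrho\Big(2w+w^2+O\big(\delta^2(R+\delta)^{1/2}(R-\delta)^{-2}\big)\Big),\\
h\partial(y/a)&=-\big(\tilde N+\tilde\beta\varrho(1+w)\big)(y/a)+O(hR).
\end{align*}
Treating $R\le2\delta$ and $R\ge2\delta$ separately, we see that the first error term is $O(K_1^{-2}+\delta^{1/2})$ and that $hR=O(\delta^{5/4}|\varrho|)$. By \eqref{signs}, $|w|$ is strictly decreasing where $|w|=\eta$, and $|y/a|$ is strictly decreasing where $|y/a|=\delta$. This proves the claim.

As $R\to0$, $w$ has a limit of size $O(\delta^{1/2})$, and $y/a\to0$. So $U\in\mathcal C$, and in particular $a\ne0$, for $R\le\delta-K_1\delta^{5/4}$ and all $\Omega\in\mathbb D$.

\textbf{5. Near $\xi_1$.} Put $\xi=\xi_1(1+\delta^{1/4}t)$, $b=\xi_1^{3/2}\delta^{1/4}\hat b$, and $y=\delta\hat y$. Normalize $U$ by $a=1$ at $t=-K_1$; this preserves analyticity in $\Omega$. For bounded real $t$, \eqref{cx} gives
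\[
a_t=\vartheta\hat b,\qquad \hat b_t=\vartheta(3t^2+\Omega)a,\qquad |\hat y|_t\le0,
\]
up to errors $o(1)(|a|+|\hat b|+|\hat y|)$. The constant $\vartheta=\frac13e_0\tilde\beta(0)e^{3\pi i/8}$ is independent of $h$. The first two equations give Weber's equation with
\[
X=(2\sqrt3\,\vartheta)^{1/2}t,\qquad \mathsf a=\vartheta\Omega/(2\sqrt3),
\]
and $\arg X=3\pi/16$ for $t>0$. We take $\mathbb D=\{|\mathsf a+\frac12|\le\frac12\}$.

For $t\le-K_1$, step 4 gives $|\hat y|\le|a|$ and $|\hat b/a-\sqrt3|t||\le\eta\sqrt3|t|+o(1)$. So $(a,\hat b,\hat y)$ is bounded on compact $t$-intervals, and $|\hat y|\le1+o(1)$ for $t\ge-K_1$. Any limit of $a$ as $h\to0$ solves Weber's equation and has $\Re(a_t/a)>0$ for $t\le-K_1$. It is therefore bounded as $t\to-\infty$. Hence $(a,\hat b)$ converges, uniformly in $\Omega\in\mathbb D$ and locally uniformly in $t$. The limit of $a$ is $\mathsf U(\mathsf a,-X)$ divided by its value at $t=-K_1$, and that value does not vanish on $\mathbb D$.

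\textbf{6. Conclusion.} Fix $K_2>K_1$ large and let $\Omega$ run around $\partial\mathbb D$. By \eqref{weber}, for small $h$ the following hold at $t=K_2$: $|a|>2$, $U\in\mathcal C$, and $a$ winds once around $0$. By step 4, $U$ stays in $\mathcal C$ up to $x=0$. So $a$ does not vanish on the way, and $a|_{x=0}$ also winds once around $0$.

At $x=0$ we have $\varrho\to s_*(0)$. Therefore
\[
hV=a|_{x=0}\big(L(\zeta_\infty,1)+O(\eta)+o(1)\big)\quad\text{on }\partial\mathbb D .
\]
For small $\eta$, the argument principle shows that $V$ has a zero in $\mathbb D$. There $\Re\zeta>0$.
\end{proof}

\end{document}
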